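\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\begin{document}

\title{Sharp Bounds on the Vector Meson Spectrum from top-down Holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vector meson masses of the top-down model of Mia, Dasgupta, Gale, Richard
and Trottier have been computed to first order in $\delta=g_sM^2/N$. We bound
the whole vector and axial-vector tower without expanding in $\delta$. The tool
is a comparison theorem for general probe actions: one local inequality on the
background bounds every ratio $m_n/m_1$ by a ratio of Bessel zeros, and the
constants are optimal. For $\delta\le0.4$, the range used in the original fit,
and for any squashing, the $j$-th $\rho$ meson is more than $j$ times as heavy
as the first when $j\ge2$. The same holds in the Sakai-Sugimoto model at every
brane separation. In particular $m^2_{\rho(1700)}/m^2_{\rho(770)}>9$, which
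excludes the first-order value $8.46$. The measured value remains out of reach
up to $\delta=1$.
\end{abstract}

\maketitle

\section{Introduction}

The masses of the light mesons are set by the strongly coupled regime of
Quantum Chromo-Dynamics (QCD). At large $N$, holography replaces this regime by
a classical geometry, and the spin-one mesons become normal modes of a gauge
field on a flavor brane. In a top-down model the geometry comes from string
theory and has few parameters, so the mass ratios are a real test. It is then
important to know which ratios a model can produce and which it cannot.

So far this has mostly been studied one background at a time. Numerical spectra
exist for the Sakai-Sugimoto model \cite{SS}, for the Kuperstein-Sonnenschein
model \cite{KS,BBIT} and for probes of the Klebanov-Strassler geometry
\cite{ITBB}. Several five-dimensional metrics are compared in \cite{BRW}. Mia
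{\it et al.} \cite{Mia,Long} obtained four mass ratios in a UV complete model
to first order in $\delta=g_sM^2/N$, in a fit that allows corrections as large
as $70\%$. Yadav, Misra and Sil \cite{YMS} later reported closer agreement with
experiment in a mirror of that background. As for general statements, it is well
known that hard infrared walls give $m_n^2\sim n^2$ at large $n$ \cite{KKSS}, but
this says nothing about the observed states.

Here we prove inequalities that hold at every level $n$ and need no small
parameter. Our method builds on the modified Pr\"ufer angle of Ashbaugh and
Benguria \cite{AB}. They proved $\lambda_j/\lambda_1\le j^2$ for Dirichlet
Schr\"odinger operators on an interval with nonnegative potential. Chen, Law and
Sing \cite{CLS} gave the optimal lower estimates for nonpositive potentials, and
related results for vibrating strings are in \cite{Huang}. These works compare
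with sine functions. We compare with Bessel functions of any order $\nu>-1/2$,
allow the singular boundary of a holographic geometry, and treat the vector and
axial-vector boundary conditions together.

The next section recalls the brane configuration. We then write the meson action
at finite $\delta$, prove the comparison theorem, and apply it to this model and
to others. A comparison with the measured masses and a conclusion follow.

\section{Brane Configuration}

The model of \cite{Mia} has $N$ D3 branes and $M$ wrapped D5 branes at the tip
of a conifold. The gauge theory cascades to a confining $SU(M)$ theory at low
energy, and anti-D5 charge makes it conformal at high energy. Mesons are
computed in the cascading part of the dual geometry, called Region I, which is
cut off at $r=r_c$. After a T-duality the flavor brane is a probe D6 brane with
two branches that meet at $r_c$. It wraps a two-sphere with squashing parameter
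$u\ge0$.

We keep the assumptions of \cite{Mia}. The fields of Region I are used for all
$r\ge r_c$, the embedding is constant, and the mesons are governed by the
quadratic DBI action. We do not add corrections to the background. Our statements
concern the exact spectrum of this action.

\section{Gravity description}

Write $r=r_ce^{|Z|}$, with the sign of $Z$ labelling the branch. By symmetry it
is enough to take $Z\ge0$. Set $\alpha'=1$ and
\begin{equation}
a=\frac{3\delta}{2\pi},\qquad H=1+aZ .
\end{equation}
The warp factor is $h=27\pi g_sNH/4r^4$, and the fields on the probe are
\cite{Mia,Long}
\begin{align}
ds^2&=h^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu\nonumber\\
&\quad+h^{1/2}r^2\left[dZ^2+d\theta_2^2+(u+\sin^2\theta_2)d\phi_2^2\right],
\nonumber\\
B_2&=3g_sMZ\sin\theta_2\,d\theta_2\wedge d\phi_2,\quad
e^{-\phi}\propto h^{1/4}r .\label{fields}
\end{align}

\subsection{Meson spectrum at finite $\delta$}

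\subsubsection{Vector Meson Action}

The quadratic action has the form
$-\int d^4x\,dZ\,(v_1F_{\mu Z}^2+v_2F_{\mu\nu}^2)$. Its modes obey
\begin{equation}
-\partial_Z(v_1\partial_Z\alpha_n)=2v_2m_n^2\alpha_n .\label{eigZ}
\end{equation}
Even modes ($n=1,3,\dots$) are vector mesons, and odd modes ($n=2,4,\dots$) are
axial-vector mesons. We measure masses in the unit ${\cal M}$ of \cite{Mia}.
Evaluating the DBI determinant on (\ref{fields}) gives, up to a common constant,
\begin{align}
v_1&=e^{2Z}H^{-1/2}W,\qquad 2v_2=H^{1/2}W,\nonumber\\
W&=\int_0^\pi d\theta_2\sqrt{H(u+\sin^2\theta_2)+caZ^2\sin^2\theta_2}\,.
\label{W}
\end{align}
The constant $c$ measures $B_2$ against the size of the sphere. The fields
(\ref{fields}) as written give $c=8/9$, whereas the published numbers
correspond to $c=8$. To see this, expand (\ref{eigZ}) to first order in $a$.
The correction to the operator is
\begin{align}
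&ae^{2Z}\left[Z\partial_Z^2-2Z\left(\tfrac12cF-1\right)\partial_Z\right],\\
&F=\frac{\int d\theta_2\,\sin^2\theta_2\,(u+\sin^2\theta_2)^{-1/2}}
{\int d\theta_2\,(u+\sin^2\theta_2)^{1/2}} .\nonumber
\end{align}
If both integrands are truncated at second order about $\theta_2=\pi/2$, then
\begin{equation}
4F-1=7-\frac4{1+u}-\frac{192u}{24(1+u)-\pi^2},
\end{equation}
which is exactly the function ${\cal G}(u)$ in the first-order operator of
\cite{Mia}. We leave $c\ge0$ free, so that both normalizations are covered, and
we do not truncate the angular integral.

It is useful to pass to a form shared by many models. Define
$dz=-\sqrt{2v_2/v_1}\,dZ$ and $q=(2v_1v_2)^{-1/2}$. The UV boundary is at $z=0$
and the branches meet at $z=z_0$. With primes denoting $d/dz$,
\begin{equation}
-q\,(\alpha'/q)'=m^2\alpha,\qquad \alpha(0)=0,\label{eig}
\end{equation}
and $\alpha'(z_0)=0$ for vectors, $\alpha(z_0)=0$ for axial vectors.

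Call a background {\it admissible} if $z_0<\infty$, the function $q$ is positive
and $C^1$ on $(0,z_0]$, it is $C^2$ with $q'>0$ on $(0,z_0)$, and $q(0^+)=0$.
Put
\begin{equation}
b=\frac{q'}{q},\qquad \sigma=\left(\frac1b\right)'=1-\frac{qq''}{q'^2}.
\end{equation}
The function $\sigma$ does not change when $q$ or $z$ is rescaled. For $p>0$,
the inequality $\sigma\ge1/p$ says that $q^{1/p}$ is concave, and $\sigma\le1/p$
says that it is convex. The first of these is the Bakry-\'Emery condition
$CD(0,p+1)$ for the measure $q\,dz$.

\subsubsection{Vector Meson Spectrum}

The power law $q=z^p$ has $\sigma=1/p$. With $\nu=(p-1)/2$, its masses are
$x_n/z_0$, where
\begin{equation}
x_{2j-1}=j_{\nu,j},\qquad x_{2j}=j_{\nu+1,j}
\end{equation}
are the positive zeros of $J_\nu J_{\nu+1}$ in increasing order. Write
$R_n(p)=x_n/x_1$. The case $p=1$ is the AdS hard wall, which is the zeroth order
of \cite{Mia}.

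\medskip\noindent{\bf Theorem.} {\it Let the background be admissible, $p>0$ and
$n\ge2$. Then}
\begin{align}
\sigma\ge1/p\ \text{ on }(0,z_0)&\ \Longrightarrow\ m_n/m_1\ge R_n(p),
\label{low}\\
\sigma\le1/p\ \text{ on }(0,z_0)&\ \Longrightarrow\ m_n/m_1\le R_n(p).
\label{up}
\end{align}
{\it In either case, equality holds for some $n\ge2$ if and only if
$q\propto z^p$.}
\medskip

For $p=2$ and odd $n$, the function $\alpha'/\sqrt q$ solves a Dirichlet
Schr\"odinger problem with potential $(\sqrt q)''/\sqrt q$. That special case is
the singular-potential version of the results of \cite{AB,CLS}. The proof of the
general case has four steps.

\paragraph{The phase.}
Let $\varphi=\alpha'/q$. For any $m>0$, consider
\begin{equation}
\alpha=\int_0^zq\varphi\,dz,\qquad \varphi=1-m^2\int_0^z\frac\alpha q\,dz .
\end{equation}
Since $q$ increases, $|\alpha|/q\le\int_0^z|\varphi|$. The iteration therefore
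converges, with $\cosh mz$ as a majorant, and gives a solution of (\ref{eig})
with $\varphi\to1$ and $\alpha/q\to0$ at $z=0$. The second solution
$\alpha\int_zq/\alpha^2$ tends to a nonzero constant there. Thus $\alpha(0)=0$
is the usual normalizability condition whenever $\int_0dz/q=\infty$, as in all
the models below.

Define a continuous angle by $\tan\theta=m\alpha/(q\varphi)$ and
$\theta(0^+)=0$. It satisfies
\begin{equation}
\theta'=m-b\sin\theta\cos\theta .\label{phase}
\end{equation}
Multiples of $\pi/2$ can only be crossed upwards. The ordinary Pr\"ufer angle
$\arctan(\alpha/\varphi)$ lies in the same quadrant as $\theta$ and increases
strictly with $m$, by Sturm comparison. Hence
\begin{equation}
{\rm sgn}\left[\theta(z_0;m)-n\pi/2\right]={\rm sgn}(m-m_n).\label{count}
\end{equation}

For the power law, $\theta(z;m)=\Theta(mz)$ with $\tan\Theta=J_{\nu+1}/J_\nu$.
Setting $C=\sin\Theta\cos\Theta$, we have
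\begin{align}
\frac{d\Theta}{dx}&=1-\frac{pC}{x},\qquad\Theta(x_n)=\frac{n\pi}2,\nonumber\\
C&=\frac x{p+1}-\frac{2x^3}{(p+1)^3(p+3)}+O(x^5).\label{series}
\end{align}
The derivative $d\Theta/dx$ is positive for small $x$. At a first zero we would
have $d^2\Theta/dx^2=pC/x^2=1/x>0$, which is impossible. So $\Theta$ is a smooth
increasing bijection of $(0,\infty)$ with positive derivative.

\paragraph{A Bessel inequality.}
Let $U_n(\xi)=C(x_n\xi)/x_n$. We claim that
\begin{equation}
U_n(\xi)<U_1(\xi)\qquad(0<\xi<1,\ n\ge2).\label{U}
\end{equation}
This plays the role of the elementary inequality $|\sin jt|\le j|\sin t|$. We
have
\begin{equation}
\frac{dU_n}{d\xi}=\cos2\Theta(x_n\xi)\left(1-\frac{pU_n}\xi\right),\label{dU}
\end{equation}
where the last factor is positive and
$\cos^22\Theta(x_n\xi)=1-4x_n^2U_n^2$.

Let $d=U_1-U_n$. By (\ref{series}), $d>0$ near $\xi=0$. Near $\xi=1$ and for
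even $n$, $U_n<0<U_1$. For odd $n$, put $\epsilon=1-\xi$. Then $U_n=0$ at
$\epsilon=0$, and for small $\epsilon>0$
\begin{equation}
\frac{dU_n}{d\epsilon}=\sqrt{1-4x_n^2U_n^2}
\left(1-\frac{pU_n}{1-\epsilon}\right).
\end{equation}
This gives $d=\frac23(x_n^2-x_1^2)\epsilon^3+O(\epsilon^4)>0$. So $d$ is
positive near both ends.

At a zero of $d$ in $(0,1)$, the common value of $U_1$ and $U_n$ is positive.
Therefore $|\cos2\Theta(x_1\xi)|>|\cos2\Theta(x_n\xi)|$. By (\ref{dU}), the
slope of $d$ is then nonzero and has the sign of $\cos2\Theta(x_1\xi)$. The
first zero of $d$ must have negative slope, so $\Theta(x_1\xi)>\pi/4$ there. The
last zero must have positive slope, so $\Theta(x_1\xi)<\pi/4$ there. This
contradicts the monotonicity of $\Theta$ and proves (\ref{U}).

Now define $K_n=U_n/(1-pU_n/\xi)$. The denominator is positive and the
expression increases with $U_n$. Hence
\begin{equation}
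K_1>0,\qquad K_n<K_1\qquad(0<\xi<1).\label{K}
\end{equation}
By (\ref{series}), $K_n/\xi$ is smooth at $\xi=0$, where it equals $1$.

\paragraph{The ground state.}
Rescale $z$ so that $m_1=x_1$. For $k=1$ and $k=n$, define $\xi_k(z)$ by
\begin{equation}
\theta(z;x_k)=\Theta\big(x_k\xi_k(z)\big).
\end{equation}
Both functions vanish at $z=0^+$. Also $0<\xi_1<1$ on $(0,z_0)$, and
$\xi_1(z_0)=1$. Equations (\ref{phase}) and (\ref{series}) give
\begin{equation}
\xi_k'=1-\left(b-\frac p{\xi_k}\right)K_k(\xi_k).\label{xi}
\end{equation}
The function $\chi=\xi_1-p/b$ therefore obeys
\begin{equation}
\chi'+\frac{bK_1(\xi_1)}{\xi_1}\,\chi=1-p\sigma,\label{chi}
\end{equation}
with a positive coefficient in front of $\chi$.

Suppose that $\sigma\ge1/p$. Then $\chi'<0$ wherever $\chi>0$. If $\chi(z_*)>0$
at some point, it follows that $\chi\ge\chi(z_*)$ on $(0,z_*)$. This is
impossible, because $\chi<\xi_1\to0$. So $\chi\le0$, that is, $b\le p/\xi_1$.

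Suppose instead that $\sigma\le1/p$. Then $q^{1/p}$ is convex and vanishes at
$0$, so $0<p/b\le z$ and $\chi(0^+)=0$. The same argument with reversed signs
gives $\chi\ge0$, that is, $b\ge p/\xi_1$.

\paragraph{The excited state.}
Subtracting the two equations (\ref{xi}), we find for $D=\xi_n-\xi_1$
\begin{align}
D'&=\Gamma D+S,\nonumber\\
S&=\left(b-\frac p{\xi_1}\right)\left[K_1(\xi_1)-K_n(\xi_1)\right].
\end{align}
Here $\Gamma(z)$ is the average of
$-b(z)\,\partial_\xi K_n+p\,\partial_\xi(K_n/\xi)$ over $\xi$ between $\xi_1(z)$
and $\xi_n(z)$. It is continuous on $(0,z_0]$. Near $z=0$ the first term is
negative and the second is bounded. So $\Gamma$ is bounded above on $(0,z_0]$,
even though $b$ diverges at the boundary.

Integrate from $z_1$ to $z_0$ and let $z_1\to0$. The boundary term
$D(z_1)\exp\int_{z_1}^{z_0}\Gamma$ vanishes, leaving
\begin{equation}
\xi_n(z_0)-1=\int_0^{z_0}dz\,S(z)\exp\int_z^{z_0}\Gamma .\label{master}
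\end{equation}
If $\sigma\ge1/p$, then $S\le0$ by (\ref{K}) and the previous step. Hence
$\theta(z_0;x_n)\le n\pi/2$, and (\ref{count}) gives $m_n\ge x_n$. This is
(\ref{low}). If $\sigma\le1/p$, then $S\ge0$ and we obtain (\ref{up}).

Equality forces $S\equiv0$, so $b=p/\xi_1$. Then (\ref{xi}) gives $\xi_1=z$,
whence $q\propto z^p$. Conversely, the power law gives equality for all $n$.
This completes the proof.

\subsubsection{Bounds for the D6 Probe}

For the action (\ref{W}) we have $q=e^{-Z}/W$ and $dz=-e^{-Z}\sqrt H\,dZ$. Let
\begin{equation}
g=\frac{\partial_ZW}W,\qquad\Omega=\frac{\partial_Z^2W}W,\qquad
\ell=\frac a{2H}.
\end{equation}
Then $b=e^Z(1+g)/\sqrt H>0$, the background is admissible, and
\begin{equation}
\sigma=\frac{(1-\ell)(1+g)+\Omega-g^2}{(1+g)^2}.\label{sig}
\end{equation}
The function $W$ is a positive superposition of the functions $\sqrt P$, where
\begin{equation}
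P=1+aZ+\kappa Z^2,\qquad
\kappa=\frac{ca\sin^2\theta_2}{u+\sin^2\theta_2}\in[0,ca].
\end{equation}
At each $Z$, therefore, $g$ and $\Omega$ are averages, with one and the same
probability measure, of the corresponding quantities $g_\kappa$ and
$\Omega_\kappa$ for $\sqrt P$. With $y=1/P\in(0,1]$ and $\Delta=\kappa-a^2/4$,
\begin{equation}
g_\kappa=\frac{a+2\kappa Z}{2P},\quad
\Omega_\kappa=\Delta y^2,\quad
g_\kappa^2=\kappa y-\Delta y^2 .\label{comp}
\end{equation}

\paragraph{An enclosure.}
From (\ref{comp}) we read off
\begin{equation}
\ell\le g\le\bar g\equiv\frac{a+\sqrt{ca}}2,\qquad
-\frac{a^2}4\le\Omega\le\frac{ca}{H^2}.
\end{equation}
Now $(1+g)^2(\sigma-1)=\Omega-g-\ell-g\ell-2g^2$. For $a>0$ this is less than
$ca/H^2-a/H\le(c-1)a/H$. Combining this with a term by term lower estimate of
(\ref{sig}), we get
\begin{align}
\sigma&<\sigma_+\equiv1+a\max(c-1,0),\nonumber\\
\sigma&\ge\sigma_-\equiv\frac{1-a/2}{1+\bar g}
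-\frac{\bar g^2}{(1+\bar g)^2}-\frac{a^2}4\quad(a\le2).
\end{align}
The theorem now gives, for every $u\ge0$ and $n\ge2$,
\begin{equation}
R_n(1/\sigma_-)\le\frac{m_n}{m_1}<R_n(1/\sigma_+).\label{encl}
\end{equation}
The upper bound holds for all $\delta>0$, and the lower bound holds whenever
$\sigma_->0$. Both tend to the hard-wall ratio as $\delta\to0$. For $c\le1$,
which includes the fields (\ref{fields}) as written, $\sigma_+=1$. In that case
the downward shift from the hard wall, seen at first order for four ratios in
\cite{Mia}, holds for all $n$ and all $\delta>0$.

\paragraph{The range of the fit.}
The lower bound can be improved. The inequality $\sigma>1/p$ is equivalent to
\begin{equation}
E_p\equiv p(1-\ell)(1+g)+p\Omega-pg^2-(1+g)^2>0 .
\end{equation}
This expression is concave in $g$ and linear in $\Omega$. By Jensen's inequality
it suffices to check it for each pair $(g_\kappa,\Omega_\kappa)$, which removes
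all dependence on $u$.

Let $\delta\le0.4$ and $c\le8$. Then $2\ell\le a\le0.191$, $\kappa\le1.528$ and
$\Delta\ge\kappa-0.0092$. Using
$0.191\,g_\kappa\le g_\kappa^2/6+0.0548$, we find
\begin{align}
E_2&=1-2\ell(1+g_\kappa)+2\Omega_\kappa-3g_\kappa^2\nonumber\\
&\ge0.7542+\tfrac{31}6(\kappa-0.0092)y^2-\tfrac{19}6\kappa y .
\end{align}
At fixed $y$ the last line is affine in $\kappa$, so only the endpoints matter.
At $\kappa=0$ it exceeds $0.7$. At $\kappa=1.528$ its minimum over $y$ is
\begin{equation}
0.7542-\frac{361}{744}\,\frac{1.528^2}{1.5188}>0.008 .
\end{equation}
Thus $\sigma>1/2$. For $p=2$ we have $x_{2j-1}=j\pi$, and $x_{2j}=j_{3/2,j}$ is
the $j$-th positive root of $\tan x=x$. We conclude that for $\delta\le0.4$,
$c\le8$ and all $u\ge0$,
\begin{equation}
\frac{m_{2j-1}}{m_1}>j\ \ (j\ge2),\qquad
\frac{m_{2j}}{m_1}>\frac{j_{3/2,j}}\pi\ \ (j\ge1).\label{main}
\end{equation}

\paragraph{Larger $\delta$.}
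Let $\delta\le1$ and $c\le8$. Now $2\ell\le0.478$, $\kappa\le3.82$ and
$a^2/4\le0.058$. Then
\begin{equation}
g_\kappa^2=\kappa y(1-y)+\tfrac14a^2y^2\le3.82y-3.762y^2<1,
\end{equation}
so $g_\kappa\ge g_\kappa^2$. It follows that
\begin{align}
E_4&=3-4\ell+(2-4\ell)g_\kappa+4\Omega_\kappa-5g_\kappa^2\nonumber\\
&\ge2.044+4\Omega_\kappa-4g_\kappa^2\nonumber\\
&\ge2.044+8(\kappa-0.058)y^2-4\kappa y .
\end{align}
At $\kappa=0$ this exceeds $1.5$. At $\kappa=3.82$ it is at least
$2.044-3.82^2/7.524>0.1$. Hence for $\delta\le1$, $c\le8$ and all $u\ge0$,
\begin{equation}
m_n/m_1>R_n(4)\qquad(n\ge2).\label{one}
\end{equation}

\subsubsection{Other Models}

In the Sakai-Sugimoto model \cite{SS}, let the D8 branes turn around at any
$U_0\ge U_{KK}$ \cite{ASY}, and put $f(U)=1-U_{KK}^3/U^3$. The induced metric
and the dilaton give
\begin{equation}
q\propto\frac1U,\qquad
dz\propto-\frac{U^{-3/2}\,dU}{\sqrt{f(U)-f(U_0)U_0^8/U^8}} .
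\end{equation}
So $(\sqrt q)'$ is proportional to $\sqrt{f(U)-f(U_0)U_0^8/U^8}$. This increases
strictly with $U$ and hence decreases with $z$. Thus $\sqrt q$ is strictly
concave, and (\ref{main}) holds at every brane separation.

In the Kuperstein-Sonnenschein model \cite{KS}, $q\propto1/r$ and
$dz\propto-dr/(r^2\sqrt{1-r_0^8/r^8})$. Now $q'\propto\sqrt{1-r_0^8/r^8}$, so
$q$ itself is strictly concave. Every ratio therefore exceeds its hard-wall
value $R_n(1)$.

Finally, take Yang-Mills fields with constant coupling in a metric
$e^{2A(z)}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$, with $e^{A}\to\infty$ at $z=0$ and
with chiral symmetry broken by boundary conditions at $z_0$ \cite{HS}. Here
$q\propto e^{-A}$. The null energy condition $A''\le A'^2$ says precisely that
$q$ is convex. So (\ref{up}) holds with $p=1$, and in particular
\begin{equation}
\frac{m_{a_1}}{m_\rho}\le\frac{j_{1,1}}{j_{0,1}}=1.593\ldots,
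\end{equation}
with equality only for AdS. The measured ratio is about $1.59$.

\subsubsection{Meson Identification}

We follow the assignment of \cite{SS,Mia}, in which $n=1,\dots,5$ are
$\rho(770)$, $a_1(1260)$, $\rho(1450)$, $a_1(1640)$ and $\rho(1700)$. Table
\ref{tab} uses the standard Bessel zeros
\begin{equation*}
\begin{array}{c|ccccc}
p&x_1&x_2&x_3&x_4&x_5\\\hline
1&2.4048&3.8317&5.5201&7.0156&8.6537\\
2&\pi&4.4934&2\pi&7.7253&3\pi\\
4&4.4934&5.7635&7.7253&9.0950&10.9041
\end{array}
\end{equation*}

\begin{table}[t]
\caption{Ratios $m_n^2/m_1^2$. The first three numerical columns are quoted from
\cite{Mia}: the measured values, the Sakai-Sugimoto values, and the first-order
fit at $\delta=0.4$, $u=0.0528$. The last two are the lower bounds (\ref{main})
and (\ref{one}), rounded down. They hold for all $u\ge0$ and $c\le8$.}
\label{tab}
\begin{equation*}
\begin{array}{|c|c|c|c|c|c|}
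\hline
&\text{PDG}&\text{Sa-Su}&\text{Fit}&\delta\le0.4&\delta\le1\\\hline
a_1(1260)&2.52&2.32&2.34&>2.04&>1.64\\\hline
\rho(1450)&3.57&4.22&4.19&>4&>2.95\\\hline
a_1(1640)&4.51&6.62&6.14&>6.04&>4.09\\\hline
\rho(1700)&4.92&9.53&8.46&>9&>5.88\\\hline
\end{array}
\end{equation*}
\end{table}

The fitted value $8.46$ violates (\ref{main}). The exact action does not attain
it anywhere in the range of the fit, so it is an artifact of the truncations.
This entry supplied the largest part of the reported gain over the
Sakai-Sugimoto model. The Sakai-Sugimoto values, which obey the same bound, lie
within $7\%$ of it in mass.

The bounds also fix how close to experiment either model can come. Take
$m_1=775$ MeV. For $\delta\le0.4$, and for any D8 separation, the states
$n=3,4,5$ lie above $1.55$, $1.90$ and $2.32$ GeV. The measured masses are near
$1.47$, $1.65$ and $1.72$ GeV. Raising $\delta$ as far as $1$ still leaves the
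fifth state above $1.88$ GeV.

Conversely, the theorem tells us what a successful model needs. We have
$R_5(5)=j_{2,3}/j_{2,1}=11.6198/5.1356>2.26$, while the measured ratio is
$2.22$. So any admissible background whose third vector mode is the $\rho(1700)$
must have $\sigma<1/5$ somewhere. Equivalently, $1/q$ must fall towards the
infrared so quickly that $q^{1/5}$ is not concave. Otherwise this state must have
a different origin, such as the massive open string sector discussed in
\cite{Mia}.

\section{Conclusion}

We have shown that a local bound on one function of the background controls all
the spin-one mass ratios $m_n/m_1$ of a holographic model. The constants are
optimal among admissible backgrounds, and power laws are the only extremal
cases. For the model of \cite{Mia}, this replaces four first-order estimates by
inequalities valid for the whole tower, for any squashing and to all orders in
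$\delta$. The main one, (\ref{main}), holds equally for the whole Sakai-Sugimoto
family.

Our results limit the possible fits and do not supply a better one. For $c=8$
the upper bound in (\ref{encl}) is weaker than the hard-wall ratio, and we have
no lower bound for that normalization at $\delta>1$. We have not evaluated
$\sigma$ for the backgrounds of \cite{ITBB,YMS}, or for a UV cap attached to
Region I. Whenever such a model reduces to (\ref{eig}), computing $\sigma$ gives
a test of its spectrum that requires no eigenvalue calculation.

\end{document}
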